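\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[One-sided sparse domination and extrapolation]{One-sided sparse domination and endpoint extrapolation for causal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
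We prove that an operator on the line has a one-sided sparse bound if and only if it is causal and has an ordinary sparse bound with the same exponents. We deduce the mixed $A_p^+$--$A_\infty$ estimate conjectured by Chen, Han and Lacey, with sparse domination in place of any kernel assumption.
\end{abstract}

\keywords{Sparse domination, one-sided weights, causal operators, Banach function spaces, extrapolation}
\subjclass[2020]{42B20, 42B25, 46E30}

\maketitle

\section{Introduction}

In 1986 Sawyer \cite{Saw} showed that the operator $M^+f(x)=\sup_{h>0}\frac1h\int_x^{x+h}|f|$ is bounded on $L^p(w)$, $1<p<\infty$, precisely when
\[
[w]_{A_p^+}:=\sup_{x\in\R,\ h>0}\av{w}_{(x-h,x)}\av{\sigma}_{(x,x+h)}^{p-1}<\infty,\qquad \sigma=w^{1-p'}.
\]
This class contains $A_p$ and all increasing weights. The operators one expects to be bounded for it are the \emph{causal} ones: those for which $Tf$ vanishes on $(c,\infty)$ whenever $f$ does. For causal Calder\'on--Zygmund operators, boundedness was proved in \cite{AFM}.

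Chen, Han and Lacey \cite{CHL} conjectured that causal Calder\'on--Zygmund operators satisfy the one-sided form of the Hyt\"onen--Lacey inequality \cite{HL},\footnote{The power $1/p$ on $[w]_{A_p^+}$ is missing from the conjecture in the arXiv version of \cite{CHL}. The form \eqref{eq:chl} matches their Theorem 1.2 and implies the printed one.}
\begin{equation}\label{eq:chl}
\|T\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p^+}^{\frac1p}\Bigl([\sigma]_{A_\infty^-}^{\frac1p}+[w]_{A_\infty^+}^{\frac1{p'}}\Bigr)\lesssim[w]_{A_p^+}^{\max\{1,\frac1{p-1}\}}.
\end{equation}
They proved the case $p=2$ for one-sided martingale transforms and asked for an approach through sparse bounds. Hyt\"onen and Ros\'en \cite{HR} later pointed out that the established methods of sparse domination do not respect the one-sided structure. This applied both to the methods for regular kernels and to their rough extensions \cite{BFP,CCDO}.

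For regular kernels the situation changed recently. Green, Petrov and Wick \cite{GPW} obtained the linear bound in $L^2(w)$ up to a logarithm. Lerner \cite{Ler26} then proved the linear bound for Dini kernels by a one-sided form of sparse domination; see also \cite{Sharp} for $A_p$ bounds. These works concern Calder\'on--Zygmund kernels. Many other causal operators have sparse bounds, for instance singular integrals of H\"ormander type and averages along the primes.

In this article we solve the general problem on the line: we determine all operators that admit one-sided sparse domination. Say that $T$ has an \emph{$(r,s)$ sparse bound} if there are $N$ and $\eta$ such that for all $f,g\in L^\infty_c$ some $\eta$-sparse collection $\Sp$ satisfies
\[
\Bigl|\int Tf\cdot g\dd x\Bigr|\le N\sum_{I\in\Sp}\av{f}_{r,I}\av{g}_{s,I}|I|.
\]
We write $I^\pm=I\pm|I|$ for the two neighbours of an interval $I$.

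\begin{TheoremLetter}\label{thm:A}
Let $1\le r,s<\infty$ with $\frac1r+\frac1s>1$, and let $T:L^\infty_c\to L^1_{\rm loc}$ be linear. Then $T$ is causal and has an $(r,s)$ sparse bound if and only if there is $N'$ such that for all $f,g\in L^\infty_c$ some $\frac12$-sparse collection $\Sp$ satisfies
\[
\Bigl|\int Tf\cdot g\dd x\Bigr|\le N'\sum_{I\in\Sp}\av{f}_{r,I^+}\av{g}_{s,I^-}|I|.
\]
One can take $N'\lesssim_{r,s}N/\eta$.
\end{TheoremLetter}

The complete statement is Theorem \ref{thm:main} in Section \ref{sec:main}. Its first consequence is the following.

\begin{TheoremLetter}\label{thm:B}
Every causal linear operator with a $(1,1)$ sparse bound satisfies \eqref{eq:chl} for all $1<p<\infty$ and $w\in A_p^+$.
\end{TheoremLetter}

This is a special case of Theorem \ref{thm:mixed}, which allows two weights and all exponents $r,s$. For Dini kernels the one-sided $A_2$ theorem is Lerner's, and we claim no priority for any estimate for such kernels that is contained in \cite{Ler26,Sharp}. Section \ref{sec:weights} also contains an extrapolation theorem from Muckenhoupt weights to one-sided Banach function spaces, and several examples. Higher dimensions are not treated.

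Our argument resembles the endpoint extrapolation of Nieraeth and Rey \cite{NR}, which extends that of Harboure, Mac\'ias and Segovia \cite{HMS}. There one builds from $f$ an $A_1$ weight relative to which $f$ has size one, and then applies an estimate at $p=\infty$. The weight comes from the Rubio de Francia algorithm, and its $A_1$ constant enters the final bound. We use instead level functions in the sense of Halperin \cite{Hal}. They are monotone, so their one-sided $A_1$ constant is $1$, and conjugating a causal operator by them costs nothing. They normalize $f$ and $g$ only on average, which leaves an exceptional set. We separate its components by the random splitting of Bourgain and Tzafriri \cite{BT}, and then iterate as in \cite{Lac}.

\subsection*{Notation}
Functions are complex valued and defined on $\R$, and $L^\infty_c$ consists of the bounded ones with compact support. Intervals are bounded and, unless they are dyadic, open. A weight is locally integrable and positive a.e. We put
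\[
\av{f}_{q,I}:=\Bigl(\frac1{|I|}\int_I|f|^q\dd x\Bigr)^{1/q},\qquad \av{w}_I:=\av{w}_{1,I},\qquad M_qf(x):=\sup_{I\ni x}\av{f}_{q,I}.
\]
The operators $M_q^+$ and $M_q^-$ are defined with the intervals $(x,x+h)$ and $(x-h,x)$ respectively, and we omit $q$ when $q=1$. We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the exponents but not on the weights.

\section{Preliminaries}

\subsection{Sparse collections}
A collection $\Sp$ of intervals is $\eta$-sparse if there are pairwise disjoint sets $E_I\subseteq I$ with $|E_I|\ge\eta|I|$. Define
\[
M_{r,s}(f,g)(x):=\sup_{I\ni x}\av{f}_{r,I}\av{g}_{s,I},\qquad
M^+_{r,s}(f,g)(x):=\sup_{h>0}\av{f}_{r,(x,x+h)}\av{g}_{s,(x-h,x)}.
\]
Then $M_{r,s}^+\le4M_{r,s}$. Integrating over the sets $E_I$, and taking $h=2|I|$ for the second estimate, we find
\begin{align}
\sum_{I\in\Sp}\av{f}_{r,I}\av{g}_{s,I}|I|&\le\eta^{-1}\|M_{r,s}(f,g)\|_{L^1},\label{eq:sp1}\\
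\sum_{I\in\Sp}\av{f}_{r,I^+}\av{g}_{s,I^-}|I|&\le4\eta^{-1}\|M^+_{r,s}(f,g)\|_{L^1}.\label{eq:sp2}
\end{align}
We use two standard facts about the line. Every finite family of intervals has a disjoint subfamily covering at least half of the measure of its union. Moreover, $\{Mf>t\}$ is open and has measure at most $2\|f\|_{L^1}/t$.

\subsection{One-sided weights}
The class $A_p^-$ is the mirror image of $A_p^+$, and
\[
[w]_{A_\infty^+}:=\sup_I\frac1{w(I)}\int_IM^-(w\ind_I)\dd x,\qquad
[w]_{A_\infty^-}:=\sup_I\frac1{w(I)}\int_IM^+(w\ind_I)\dd x.
\]
Both quantities are at least $1$. By \cite{MT}, see also \cite[Section 1]{CHL},
\begin{equation}\label{eq:ainf}
[w]_{A_\infty^\pm}\lesssim_q[w]_{A_q^\pm},\qquad 1<q<\infty.
\end{equation}

\subsection{Causal forms}
By a \emph{form} we mean a complex bilinear map $\Lambda:L^\infty_c\times L^\infty_c\to\mathbb C$ such that
\begin{equation}\label{eq:cont}
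|\Lambda(f,g)|\le C\|f\|_{L^p}\|g\|_{L^{p'}}
\end{equation}
for some $1<p<\infty$ and some $C$. This bound is only used qualitatively. A form is \emph{causal} if $\Lambda(f,g)=0$ whenever, for some $c$, we have $f=0$ on $(c,\infty)$ and $g=0$ on $(-\infty,c)$. The next lemma is a classical device for triangular matrices.

\begin{lemma}\label{lem:mono}
Let $\Lambda$ be causal, let $f,g\in L^\infty_c$ be supported in an interval $Q$, and let $\kappa:Q\to\Z$ be bounded and nondecreasing. Then there is $\zeta\in\mathbb C$ with $|\zeta|=2$ such that
\[
|\Lambda(f,g)|\le|\Lambda(\zeta^\kappa f,\zeta^{-\kappa}g)|.
\]
\end{lemma}

\begin{proof}
If $l<k$, then $\{\kappa=l\}$ lies to the left of $\{\kappa=k\}$. By causality,
\[
\Lambda(\zeta^\kappa f,\zeta^{-\kappa}g)=\sum_{l\ge k}\zeta^{l-k}\Lambda(f\ind_{\{\kappa=l\}},g\ind_{\{\kappa=k\}}).
\]
This is a polynomial in $\zeta$ whose value at $1$ is $\Lambda(f,g)$. Apply the maximum principle in the disc of radius $2$.
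\end{proof}

\subsection{Banach function spaces}
We use Banach function spaces $X$ over $\R$ as defined in \cite{NR}. In particular $X$ has the Fatou property, so that $X''=X$ isometrically. The following self-improvement is well known; we prove it to keep track of the constants.

\begin{lemma}\label{lem:rdf}
Suppose $K:=\|M^+\|_{X\to X}<\infty$ and put $r=1+\frac1{8K}$. Then $\|M_r^+f\|_X\le4K\|f\|_X$ for all $f\in X\cap L_c^\infty$. The same holds with $M^-$ in place of $M^+$.
\end{lemma}

\begin{proof}
Note that $K\ge1$. The function $u=\sum_{k\ge0}(2K)^{-k}(M^+)^k|f|$ is bounded and satisfies $|f|\le u$, $\|u\|_X\le2\|f\|_X$ and $M^+u\le2Ku$. It suffices to show that $M_r^+u\le2M^+u$.

Fix $I=(x,x+h)$ and let $t\ge t_0:=M^+u(x)$. The open set $O=\{M^+u>t\}$ does not contain $x$. Hence each component of $O\cap I$ has its left endpoint outside $O$, so the average of $u$ over it is at most $t$. Since $\{u>t\}\subseteq O\subseteq\{2Ku>t\}$ up to null sets,
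\[
\int_{I\cap\{u>t\}}u\dd y\le t\,|I\cap\{2Ku>t\}|.
\]
Multiplying by $(r-1)t^{r-2}$ and integrating, with the trivial bound for $t<t_0$, gives
\[
\int_Iu^r\dd y\le t_0^{r-1}\int_Iu\dd y+(r-1)(2K)^r\int_Iu^r\dd y\le t_0^r|I|+\frac12\int_Iu^r\dd y.
\]
Thus $\av{u}_{r,I}\le2t_0$.
\end{proof}

\section{One-sided sparse domination from an endpoint estimate}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $1\le r,s<\infty$ with $\frac1r+\frac1s>1$. For a form $\Lambda$ the following are equivalent, where $f,g$ range over $L^\infty_c$.
\begin{enumerate}[(i)]
\item\label{i} $\Lambda$ is causal, and $|\Lambda(f,g)|\le N_1|Q|$ whenever $f,g$ are supported in an interval $Q$ and
\begin{equation}\label{eq:end}
M_rf\le1\text{ a.e.\ on }\{g\ne0\},\qquad M_sg\le1\text{ a.e.\ on }\{f\ne0\}.
\end{equation}
\item\label{ii} $\Lambda$ is causal, and $|\Lambda(f,g)|\le N_2\|M_{r,s}(f,g)\|_{L^1}$.
\item\label{iii} For all $f,g$ there is a $\frac12$-sparse collection $\Sp$ with
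\[
|\Lambda(f,g)|\le N_3\sum_{I\in\Sp}\av{f}_{r,I^+}\av{g}_{s,I^-}|I|.
\]
\item\label{iv} $|\Lambda(f,g)|\le N_4\|M^+_{r,s}(f,g)\|_{L^1}$.
\end{enumerate}
One can take $N_3=2^{22}N_1$, $N_4=8N_3$, $N_2=4N_4$ and $N_1\lesssim_{r,s}N_2$.
\end{theorem}

Two lemmas are needed. The first constructs the weights. It is a version of the rising sun lemma.

\begin{lemma}\label{lem:level}
Let $f,g$ be bounded on an interval $Q$. There are bounded functions $u,v:Q\to\{0\}\cup\{2^k:k\in\Z\}$, with $u$ nonincreasing and $v$ nondecreasing, such that the following hold.
\begin{enumerate}[(a)]
\item\label{a} $f=0$ a.e.\ on $\{u=0\}$ and $g=0$ a.e.\ on $\{v=0\}$. With the convention that the quotients vanish on these sets,
\[
\av{f/u}_{r,Q}\le2,\qquad \av{g/v}_{s,Q}\le2.
\]
\item\label{b} For every $m\in\Z$ the set $\{uv\ge2^m\}$ is open. There is a finite disjoint family of intervals $I$, of total length at least $\frac16|\{uv\ge2^m\}|$, with $3I\subseteq Q$ and
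\[
\av{f}_{r,I^+}\av{g}_{s,I^-}\ge2^m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=(x_0,x_1)$. For $k\in\Z$ let $\beta_k\in[x_0,x_1]$ be a point where $x\mapsto\int_{x_0}^x(|f|^r-2^{kr})$ attains its maximum. Then
\begin{equation}\label{eq:beta}
\av{f}_{r,(y,\beta_k)}\ge2^k\quad(x_0\le y<\beta_k),\qquad
\av{f}_{r,(\beta_k,y)}\le2^k\quad(\beta_k<y\le x_1).
\end{equation}
If $\beta_k<\beta_{k+1}$, then $\av{f}_{r,(\beta_k,\beta_{k+1})}$ would be both at most $2^k$ and at least $2^{k+1}$. So $\beta_{k+1}\le\beta_k$. Also $\beta_k=x_0$ for large $k$.

Put $u(x)=\sup\{2^k:x<\beta_k\}$, where $\sup\emptyset=0$. Then $\{u\ge2^k\}=(x_0,\beta_k)$. By the second part of \eqref{eq:beta}, the integral of $|f|^r$ over $\{u=0\}$ is at most $2^{kr}|Q|$ for every $k$, so it vanishes. By the same inequality,
\[
\int_Q|f/u|^r\dd x=\sum_k2^{-kr}\int_{\beta_{k+1}}^{\beta_k}|f|^r\dd x\le2^r|Q|.
\]
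The mirrored construction for $g$ gives points $\alpha_l$, equal to $x_1$ for large $l$, and a function $v$ with $\{v\ge2^l\}=(\alpha_l,x_1)$. It satisfies the analogous claims, and
\begin{equation}\label{eq:alpha}
\av{g}_{s,(\alpha_l,y)}\ge2^l\qquad(\alpha_l<y\le x_1).
\end{equation}
This proves \ref{a}.

The set $\{uv\ge2^m\}$ is the union of the intervals $(\alpha_l,\beta_k)$ with $k+l=m$ and $\alpha_l<\beta_k$. There are finitely many of them. Choose a disjoint subfamily covering at least half of the measure of the union, and let $I$ range over their middle thirds. If $3I=(\alpha_l,\beta_k)$, then $I^+$ ends at $\beta_k$ and $I^-$ starts at $\alpha_l$. So \ref{b} follows from \eqref{eq:beta} and \eqref{eq:alpha}.
\end{proof}

\begin{lemma}\label{lem:step}
Assume \ref{i}. Let $f,g\in L^\infty_c$ be supported in $Q$, let $u,v$ be as in Lemma \ref{lem:level}, and let $m\in\Z$ satisfy $|\{uv>2^m\}|\le\frac14|Q|$. Then there are disjoint intervals $Q_j\subseteq Q$ with $\sum_j|Q_j|\le\frac12|Q|$ and
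\[
|\Lambda(f,g)|\le2^{m+12}N_1|Q|+\sum_j|\Lambda(f\ind_{Q_j},g\ind_{Q_j})|.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is not zero a.e., so that $\sup u>0$. Extend $\tilde f=f/u$ and $\tilde g=g/v$ by zero outside $Q$, and let
\[
\Omega=Q\cap\bigl(\{uv>2^m\}\cup\{M_r\tilde f>32\}\cup\{M_s\tilde g>32\}\bigr),\qquad Z=Q\setminus\Omega.
\]
The set $\Omega$ is open. By Lemma \ref{lem:level}\ref{a}, each of the last two sets in its definition has measure at most $\frac18|Q|$. Hence $|\Omega|\le\frac12|Q|$. Let $Q_1,Q_2,\dots$ be its components; if there are finitely many, complete the list with empty sets.

Fix $n$. For $A\subseteq\{1,\dots,n\}$ let $U$ be the union of the $Q_j$ with $j\in A$, and $U'$ the union of the $Q_j$ with $j\le n$, $j\notin A$. Put
\[
f_A=f\,(\ind_Z+2\cdot\ind_U),\qquad g_A=g\,(\ind_Z+2\cdot\ind_{U'}).
\]
Let $f_n,g_n$ be the restrictions of $f,g$ to $Z\cup Q_1\cup\dots\cup Q_n$. Expanding by bilinearity shows that
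\[
2^{-n}\sum_A\Lambda(f_A,g_A)=\Lambda(f_n,g_n)-\sum_{j\le n}\Lambda(f\ind_{Q_j},g\ind_{Q_j}).
\]
By \eqref{eq:cont} we have $\Lambda(f_n,g_n)\to\Lambda(f,g)$. So it suffices to prove, for every $n$ and $A$, that
\begin{equation}\label{eq:goal}
|\Lambda(f_A,g_A)|\le2^{m+12}N_1|Q|.
\end{equation}

Set $S=Z\cup U$ and $S'=Z\cup U'$. No component of $\Omega$ meets both sets. Therefore
\begin{equation}\label{eq:sep}
\text{if $x\in S'$ and $y\in S$, the closed segment between $x$ and $y$ contains a point $z\in Z$.}
\end{equation}
If in addition $x\le y$, monotonicity gives $v(x)u(y)\le v(z)u(z)\le2^m$. Define $\kappa:Q\to\Z$ by
\[
2^{\kappa(y)}=\max\Bigl\{\frac{2^m}{\sup u},\ \sup\{v(x):x\in S',\ x\le y\}\Bigr\}.
\]
This function is bounded and nondecreasing, and
\[
2^\kappa u\le2^m\ \text{ on }S,\qquad v\le2^\kappa\ \text{ on }S'.
\]
Lemma \ref{lem:mono} now yields $F,G\in L^\infty_c$ with $|\Lambda(f_A,g_A)|\le|\Lambda(F,G)|$ and
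\[
|F|=2^\kappa|f_A|\le2^{m+1}|\tilde f|\ind_S,\qquad |G|=2^{-\kappa}|g_A|\le2|\tilde g|\ind_{S'}.
\]
Let $I$ be an interval containing a point of $S'$. If $I$ does not meet $S$, then $\av{F}_{r,I}=0$. Otherwise $I$ contains a point $z\in Z$ by \eqref{eq:sep}, and
\[
\av{F}_{r,I}\le2^{m+1}M_r\tilde f(z)\le2^{m+6}.
\]
Thus $M_rF\le2^{m+6}$ on $S'$. In the same way $M_sG\le2^6$ on $S$. So the pair $(2^{-m-6}F,2^{-6}G)$ satisfies \eqref{eq:end}, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{i}$\Rightarrow$\ref{iii}. Let $f,g$ be supported in an interval $Q_0$, and assume $\Lambda(f,g)\ne0$. Fix $m_0\in\Z$ with
\[
2^{m_0+13}N_1|Q_0|\le\tfrac12|\Lambda(f,g)|.
\]
For an interval $Q$, apply Lemma \ref{lem:level} to $f\ind_Q$ and $g\ind_Q$, and let $m(Q)$ be the least $m\ge m_0$ with $|\{uv>2^m\}|\le\frac14|Q|$. Call the intervals given by Lemma \ref{lem:step} the children of $Q$.

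Let $\mathcal T_n$ be the $n$-th generation starting from $Q_0$, and $\mathcal T=\bigcup_{n\ge0}\mathcal T_n$. The total length of $\mathcal T_n$ is at most $2^{-n}|Q_0|$. By \eqref{eq:cont}, $\sum_{Q\in\mathcal T_n}|\Lambda(f\ind_Q,g\ind_Q)|\to0$. Iterating Lemma \ref{lem:step} therefore gives
\[
|\Lambda(f,g)|\le2^{12}N_1\sum_{Q\in\mathcal T}2^{m(Q)}|Q|.
\]
The intervals with $m(Q)=m_0$ contribute at most $\frac12|\Lambda(f,g)|$. Hence
\begin{equation}\label{eq:tree}
|\Lambda(f,g)|\le2^{13}N_1\sum_{Q\in\mathcal T,\ m(Q)>m_0}2^{m(Q)}|Q|.
\end{equation}

If $m(Q)>m_0$, then $|\{uv\ge2^{m(Q)}\}|>\frac14|Q|$ by minimality. Lemma \ref{lem:level}\ref{b} gives disjoint intervals $I\subseteq Q$, of total length at least $\frac1{24}|Q|$, with $\av{f}_{r,I^+}\av{g}_{s,I^-}\ge2^{m(Q)}$. Let $D_Q$ be the union of the seventh-generation descendants of $Q$, so that $|D_Q|\le2^{-7}|Q|$. The intervals $I$ with $|I\cap D_Q|>\frac12|I|$ have total length at most $\frac1{64}|Q|$. Discard them, and call the remaining family $\Sp_Q$. Its total length is at least $\frac1{40}|Q|$, so
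\begin{equation}\label{eq:SQ}
2^{m(Q)}|Q|\le40\sum_{I\in\Sp_Q}\av{f}_{r,I^+}\av{g}_{s,I^-}|I|.
\end{equation}

As $Q$ ranges over the generations in a fixed residue class modulo $7$, the sets $Q\setminus D_Q$ are pairwise disjoint. The corresponding families $\Sp_Q$ are then disjoint, and their union is $\frac12$-sparse with $E_I=I\setminus D_Q$. By \eqref{eq:tree} and \eqref{eq:SQ}, one of these seven collections satisfies \ref{iii}, since $2^{13}\cdot40\cdot7\le2^{22}$.

\ref{iii}$\Rightarrow$\ref{iv}. This is \eqref{eq:sp2}.

\ref{iv}$\Rightarrow$\ref{ii}. We have $M^+_{r,s}\le4M_{r,s}$. If $f=0$ on $(c,\infty)$ and $g=0$ on $(-\infty,c)$, then $M^+_{r,s}(f,g)=0$, so $\Lambda$ is causal.

\ref{ii}$\Rightarrow$\ref{i}. Let $f,g$ be nonzero, supported in $Q$, and satisfy \eqref{eq:end}. If both $\av{f}_{r,I}$ and $\av{g}_{s,I}$ are nonzero, then both are at most $1$. This applies in particular to $I=Q$. Consequently
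\[
M_{r,s}(f,g)(x)\le\min\Bigl\{1,\Bigl(\frac{|Q|}{\operatorname{dist}(x,Q)}\Bigr)^{\frac1r+\frac1s}\Bigr\},
\]
and the integral of the right-hand side is $\lesssim_{r,s}|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $T$ is causal and has an $(r,s)$ sparse bound, then $\Lambda(f,g)=\int Tf\cdot g$ satisfies \ref{ii} by \eqref{eq:sp1}. It satisfies \eqref{eq:cont} for $r<p<s'$, because $M_{r,s}(f,g)\le M_rf\cdot M_sg$. Thus \ref{iii} holds. Conversely, \ref{iii} implies causality as above. It also implies an $(r,s)$ sparse bound, since $I^\pm\subseteq3I$ and $\{3I:I\in\Sp\}$ is $\frac16$-sparse.
\end{proof}

\begin{remark}\label{rem:max}
The theorem also applies to $T_*f=\sup_n|T_nf|$, where $T_1,T_2,\dots$ are linear and causal. Suppose $\int T_*f\,|g|\le N\|M_{r,s}(f,g)\|_{L^1}$. For every measurable $n(\cdot)$ with finitely many values, the form $\int T_{n(x)}f(x)g(x)\dd x$ satisfies \ref{ii} with the same $N$. By monotone convergence, \ref{iv} and the norm estimates that follow from \ref{iii} hold for $T_*$.

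Moreover, the proof only multiplies $f$ and $g$ by scalar functions. It is therefore valid for Banach space valued $f$ and $g$, with $|\cdot|$ read as the norm.
\end{remark}

\section{Weighted estimates for causal operators}\label{sec:weights}

We first estimate the one-sided sparse forms themselves. Then we turn to extrapolation and to specific operators.

\subsection{Sparse forms}
Let $r<p<s'$ and put $a=\frac1r-\frac1p$ and $b=\frac1s-\frac1{p'}$. For weights $\omega,\sigma$ define
\[
[\omega,\sigma]:=\sup_{x\in\R,\ h>0}\av{\omega}_{(x-h,x)}^b\av{\sigma}_{(x,x+h)}^a.
\]
The two-sided counterpart of the next result is in \cite{HL,Li17}. The proof uses the parallel stopping intervals of \cite{Hyt}.

\begin{theorem}\label{thm:mixed}
For every $\frac12$-sparse collection $\Sp$,
\[
\sum_{I\in\Sp}\av{f}_{r,I^+}\av{g}_{s,I^-}|I|\lesssim[\omega,\sigma]\Bigl([\sigma]_{A_\infty^-}^{\frac1p}+[\omega]_{A_\infty^+}^{\frac1{p'}}\Bigr)\|f\sigma^{-a}\|_{L^p}\|g\omega^{-b}\|_{L^{p'}}.
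\]
Consequently, if $T$ is linear and causal and has an $(r,s)$ sparse bound, then for $f\in L^\infty_c$
\begin{equation}\label{eq:mixed}
\|(Tf)\omega^b\|_{L^p}\lesssim\frac N\eta\,[\omega,\sigma]\Bigl([\sigma]_{A_\infty^-}^{\frac1p}+[\omega]_{A_\infty^+}^{\frac1{p'}}\Bigr)\|f\sigma^{-a}\|_{L^p}.
\end{equation}
\end{theorem}

\begin{proof}
The second claim follows from the first by Theorem \ref{thm:A} and duality. For the first we may assume that $\Sp$ is finite, that all terms are nonzero, and that the right-hand side is finite.

\emph{Step 1: dyadic reduction.} By the one-third trick we may split $\Sp$ into three parts, and assume that there is a dyadic grid $\D$ such that each $I\in\Sp$ has some $P_I\in\D$ with $3I\subseteq P_I$ and $|P_I|\le18|I|$. By sparseness, at most $36$ intervals $I$ share the same $P_I$.

The eighth-generation descendants of $P_I$ have length less than $\frac18|I|$. Among those meeting $I^+$, let $R_I^+$ maximize the $L^r$ average of $f$. Choose $R_I^-$ in the same way for $I^-$ and the $L^s$ average of $g$. Then
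\[
\av{f}_{r,I^+}\le2\av{f}_{r,R_I^+},\qquad \av{g}_{s,I^-}\le2\av{g}_{s,R_I^-}.
\]
The sets $E_I'=E_I\cap\frac34I$ are pairwise disjoint, have measure at least $\frac14|I|$, and lie between $R_I^-$ and $R_I^+$.

Put $f_0=|f|\sigma^{-1/r}$ and $g_0=|g|\omega^{-1/s}$, so that
\[
\|f_0\|_{L^p(\sigma)}=\|f\sigma^{-a}\|_{L^p},\qquad \|g_0\|_{L^{p'}(\omega)}=\|g\omega^{-b}\|_{L^{p'}}.
\]
A superscript will indicate the measure in which an average is taken. The term of $I$ is $\lesssim\rho_I\av{f_0}^\sigma_{r,R_I^+}\av{g_0}^\omega_{s,R_I^-}\tau_I$, where
\[
\rho_I=\av{\sigma}_{R_I^+}^a\av{\omega}_{R_I^-}^b\lesssim[\omega,\sigma],\qquad \tau_I=\sigma(R_I^+)^{\frac1p}\omega(R_I^-)^{\frac1{p'}}.
\]
Split $\Sp$ according to the size of $\rho_I$ and sum a geometric series. It then suffices to assume that all the $\rho_I$ are within a factor $2$ of each other, and to prove
\begin{equation}\label{eq:red}
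\sum_{I\in\Sp}\av{f_0}^\sigma_{r,R_I^+}\av{g_0}^\omega_{s,R_I^-}\tau_I\lesssim\Bigl([\sigma]_{A_\infty^-}^{\frac1p}+[\omega]_{A_\infty^+}^{\frac1{p'}}\Bigr)\|f_0\|_{L^p(\sigma)}\|g_0\|_{L^{p'}(\omega)}.
\end{equation}

\emph{Step 2: two packing estimates.} For $G\in\D$ we have
\begin{equation}\label{eq:pack1}
\sum_{I:\,R_I^-\subseteq G}\omega(R_I^-)\lesssim[\omega]_{A_\infty^+}\omega(G).
\end{equation}
Indeed, if $P_I\subseteq G$, then $M^-(\omega\ind_G)\ge\omega(R_I^-)/|P_I|$ on $E_I'$. These terms thus add up to $\lesssim\int_GM^-(\omega\ind_G)$. For the other terms $P_I$ is one of the eight nearest ancestors of $G$, so their number is bounded.

Next let $F\in\D$, and let $\mathcal P\subseteq\Sp$ be such that $R_I^+\subseteq F$ for all $I\in\mathcal P$. Put $W=\sum_{I\in\mathcal P}\omega(R_I^-)$. We claim that
\begin{equation}\label{eq:pack2}
\sum_{I\in\mathcal P}\tau_I\lesssim\sigma(F)^{\frac1p}W^{\frac1{p'}}.
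\end{equation}
Let $t_I=\sigma(R_I^+)/\omega(R_I^-)$ and $\mathcal P_m=\{I\in\mathcal P:2^m<t_I\le2^{m+1}\}$. Since $\av{\sigma}_{R_I^+}^{a+b}=\rho_It_I^b$, the averages $\av{\sigma}_{R_I^+}$ for $I\in\mathcal P_m$ are all comparable to one number $\lambda_m$. Then $M(\sigma\ind_F)\gtrsim\lambda_m$ on each of the corresponding sets $E_I$, and the weak type inequality gives
\[
\sum_{I\in\mathcal P_m}\sigma(R_I^+)\lesssim\lambda_m\sum_{I\in\mathcal P_m}|E_I|\lesssim\sigma(F).
\]
As $\tau_I=t_I^{-1/p'}\sigma(R_I^+)=t_I^{1/p}\omega(R_I^-)$, we obtain
\[
\sum_{I\in\mathcal P_m}\tau_I\lesssim\min\bigl\{2^{-m/p'}\sigma(F),\ 2^{m/p}W\bigr\}.
\]
Summing over $m\in\Z$ proves \eqref{eq:pack2}.

\emph{Step 3: stopping intervals.} Consider only dyadic intervals contained in some $P_I$. Let $\mathcal F_j$ consist of the maximal ones with $\av{f_0}^\sigma_{r,F}>2^j$, and $\mathcal G_k$ of the maximal ones with $\av{g_0}^\omega_{s,G}>2^k$. Since $p>r$ and $p'>s$, the weighted dyadic maximal inequality gives
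\begin{equation}\label{eq:doob}
\sum_j\sum_{F\in\mathcal F_j}2^{jp}\sigma(F)\lesssim\|f_0\|_{L^p(\sigma)}^p,\qquad
\sum_k\sum_{G\in\mathcal G_k}2^{kp'}\omega(G)\lesssim\|g_0\|_{L^{p'}(\omega)}^{p'}.
\end{equation}
Let $j(I)$ be the largest $j$ for which $R_I^+$ is contained in a member of $\mathcal F_j$, and call this member $F(I)$. Define $k(I)$ and $G(I)$ likewise from $R_I^-$. The term of $I$ in \eqref{eq:red} is at most $2^{j(I)+k(I)+2}\tau_I$.

We sum over the $I$ with $|F(I)|\le|G(I)|$. The remaining intervals are handled by the mirrored argument, which produces the factor $[\sigma]_{A_\infty^-}^{1/p}$.

Fix $j$ and $F\in\mathcal F_j$. Let $\mathcal P(j,F)$ consist of those $I$ under consideration with $j(I)=j$ and $F(I)=F$. We show that $k(I)$ takes a bounded number of values on this family. If $P_I\subseteq F$, then $R_I^-\subseteq F\subseteq G(I)$. In this case $k(I)$ is the largest $k$ for which $F$ is contained in a member of $\mathcal G_k$, and this does not depend on $I$. Otherwise $P_I$ is one of the eight nearest ancestors of $F$, which happens for a bounded number of $I$. Hence \eqref{eq:pack2} yields
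\[
\sum_{I\in\mathcal P(j,F)}2^{j+k(I)}\tau_I\lesssim2^j\sigma(F)^{\frac1p}\Bigl(\sum_{I\in\mathcal P(j,F)}2^{k(I)p'}\omega(R_I^-)\Bigr)^{\frac1{p'}}.
\]
Sum over $j$ and $F$. By H\"older's inequality and \eqref{eq:doob}, the result is
\[
\lesssim\|f_0\|_{L^p(\sigma)}\Bigl(\sum_k\sum_{G\in\mathcal G_k}2^{kp'}\sum_{I:\,R_I^-\subseteq G}\omega(R_I^-)\Bigr)^{\frac1{p'}}.
\]
By \eqref{eq:pack1} and \eqref{eq:doob} this is $\lesssim[\omega]_{A_\infty^+}^{1/p'}\|f_0\|_{L^p(\sigma)}\|g_0\|_{L^{p'}(\omega)}$, which proves \eqref{eq:red}.
\end{proof}

In the one-weight case $\sigma^{-a}=\omega^b$ we have $[\omega]_{A^+_{1+a/b}}=[\omega,\sigma]^{1/b}$ and $[\sigma]_{A^-_{1+b/a}}=[\omega,\sigma]^{1/a}$. By \eqref{eq:ainf}, the weight constant in \eqref{eq:mixed} is then
\begin{equation}\label{eq:power}
\lesssim[\omega,\sigma]^{\max\{\frac1{ra},\frac1{sb}\}}.
\end{equation}
This matches the sharp two-sided exponent of \cite{BFP}. Taking $r=s=1$, $\omega=w$ and $\sigma=w^{1-p'}$ gives $[\omega,\sigma]=[w]_{A_p^+}^{1/p}$, and Theorem \ref{thm:B} follows.

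\subsection{Extrapolation to Banach function spaces}
Two-sided weighted inequalities imply two-sided sparse bounds away from the endpoints; see the discussion in \cite{LL}. Condition \ref{i} gives a direct route to the one-sided bounds.

\begin{theorem}\label{thm:extra}
Let $T:L^\infty_c\to L^1_{\rm loc}$ be linear and causal. Suppose that for some $1<q<\infty$ and some increasing function $\phi$,
\begin{equation}\label{eq:hyp}
\|Tf\|_{L^q(w)}\le\phi([w]_{A_q})\|f\|_{L^q(w)}\qquad(w\in A_q,\ f\in L^\infty_c).
\end{equation}
Let $X$ be a Banach function space for which $K=\|M^+\|_{X\to X}$ and $K'=\|M^-\|_{X'\to X'}$ are finite. Then
\[
\|Tf\|_X\lesssim KK'\,\phi(c_qK^{q-1}K')\,\|f\|_X\qquad(f\in X\cap L^\infty_c).
\]
In particular, $T$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p^+$.
\end{theorem}

\begin{proof}
Put $r=1+\frac1{8K}$ and $s=1+\frac1{8K'}$. Let $f,g$ be nonzero, supported in $Q$, and satisfy \eqref{eq:end}. Then $\|f\|_{L^1},\|g\|_{L^1}\le|Q|$. By the Coifman--Rochberg theorem \cite{CR}, $[M_rf]_{A_1}\le cr'$ and $[M_sg]_{A_1}\le cs'$ with $c$ absolute. So the weight $w=(M_rf)^{1-q}M_sg$ has $[w]_{A_q}\le c_qK^{q-1}K'$. Moreover,
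\[
\int|f|^qw\dd x\le\int|f|\,M_sg\dd x\le|Q|,\qquad
\int|g|^{q'}w^{1-q'}\dd x\le\int|g|\,M_rf\dd x\le|Q|.
\]
Hence the form of $T$ satisfies \ref{i} with $N_1=\phi(c_qK^{q-1}K')$. By \ref{iv} and Lemma \ref{lem:rdf}, for $f\in X\cap L^\infty_c$ and $g\in X'\cap L^\infty_c$,
\[
\Bigl|\int Tf\cdot g\dd x\Bigr|\lesssim N_1\|M_r^+f\|_X\|M_s^-g\|_{X'}\le16KK'N_1\|f\|_X\|g\|_{X'}.
\]
Take the supremum over $g$, using $X''=X$ and monotone convergence. The last assertion follows from Sawyer's theorem, applied to $w\in A_p^+$ and to $w^{1-p'}\in A_{p'}^-$.
\end{proof}

\begin{remark}
By \cite[Theorem 3.1]{NR}, the bound \eqref{eq:hyp} holds for $L^2$-bounded operators that satisfy the weighted BMO estimates considered there. When such an operator is causal, the conclusion of \cite{NR} therefore needs only $M^+$ to be bounded on $X$ and $M^-$ on $X'$.
\end{remark}

\subsection{Examples}
Calder\'on--Zygmund operators with Dini kernels and their maximal truncations have $(1,1)$ sparse bounds \cite{Lac,HRT}. If the kernel vanishes for $y<x$, they satisfy \eqref{eq:chl} by Theorem \ref{thm:B} and Remark \ref{rem:max}. The following operators lie outside this class. One-sided weighted inequalities for the first were studied qualitatively in \cite{LRT}.

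\begin{corollary}
Let $1<r<\infty$ and let $T$ be a bounded linear operator on $L^r$. Suppose that $Tf(x)=\int_x^\infty K(x,y)f(y)\dd y$ off the support of $f$, and that, with $K(x,y)=0$ for $y<x$,
\[
\sup_I\sup_{x,x'\in I}\sum_{k\ge1}|3^kI|^{\frac1r}\|K(x,\cdot)-K(x',\cdot)\|_{L^{r'}(3^{k+1}I\setminus3^kI)}<\infty.
\]
Then for $r<p<\infty$,
\[
\|T\|_{L^p(w)\to L^p(w)}\lesssim_T[w]_{A^+_{p/r}}^{\max\{1,\frac1{p-r}\}}.
\]
\end{corollary}

\begin{proof}
Such an operator has an $(r,1)$ sparse bound \cite{Li18,LO}. Apply \eqref{eq:mixed} and \eqref{eq:power} with $s=1$, $\omega=w$ and $\sigma=w^{-r/(p-r)}$, for which $[\omega,\sigma]=[w]_{A^+_{p/r}}^{1/p}$.
\end{proof}

\begin{corollary}
Let $1<p<\infty$ and $w\in A_p^+$.
\begin{enumerate}[(1)]
\item Let $m$ be bounded and of uniformly bounded variation on the intervals $\pm[2^k,2^{k+1}]$. If the Fourier multiplier $T_m$ is causal, then it is bounded on $L^p(w)$.
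\item If $w$ is constant on each $[n,n+1)$, $n\in\Z$, then $\sup_N|\mathcal A_Nh|$ is bounded on $\ell^p(\Z,w)$, where
\[
\mathcal A_Nh(n)=\frac1N\sum_{\ell\le N,\ \ell\text{ prime}}h(n+\ell)\log\ell.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Marcinkiewicz multipliers satisfy \eqref{eq:hyp} by \cite{Kur,Ler19}, so (1) follows from Theorem \ref{thm:extra}.

For (2), put $\bar f(n)=\int_n^{n+1}f$ and $T_Nf(x)=\mathcal A_N\bar f(\lfloor x\rfloor)$. These operators are causal. By \cite{HKLY}, $\sup_N|\mathcal A_N|$ has an $(r,r)$ sparse bound on $\Z$ for every $1<r<2$. By Jensen's inequality, $T_*=\sup_N|T_N|$ has one on $\R$. Remark \ref{rem:max} gives
\[
\int T_*f\,|g|\dd x\lesssim_r\int M_r^+f\cdot M_r^-g\dd x.
\]
For $r$ close enough to $1$, Sawyer's theorem and Lemma \ref{lem:rdf} show that $T_*$ is bounded on $L^p(w)$. Now take $f=h(\lfloor\cdot\rfloor)$.
\end{proof}

\end{document}
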